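\documentclass[twocolumn,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mse}{\operatorname{mse}}

\begin{document}

\title{The Full Hierarchy of Relevant Operators in the Information Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization group ranks operators by scaling dimension, and the Information Bottleneck (IB) ranks features of data by predictive value. For interacting systems the two rankings have been matched analytically only for the leading operator, by expanding around the first IB transition. Here we match them at every level of the spectrum, for globally optimal encoders. We prove that operators enter the encoder in order of scaling dimension, and that an operator is skipped exactly when it is a function of more relevant ones. We determine each threshold together with its prefactor, a conditional sub-Gaussian constant which can differ from one already at the first transition. For the critical Ising model on a cylinder we find the first threshold exactly, for every circumference $L\ge3$ and every buffer of length at least $2L$, so that the result holds in the continuum limit. We also identify the next two Ising features, and a family of operators which are skipped.
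\end{abstract}

\maketitle

A critical point is characterized by a whole spectrum of operators. The leading one is usually the order parameter, but telling two universality classes apart may require the presence or absence of an operator much further down the list. A method which learns effective theories from data therefore needs a guarantee about all the features it finds, and about those it leaves out.

The Information Bottleneck (IB) \cite{tishby} is a natural setting for such a guarantee. It compresses a variable $V$ while retaining information about a second variable $E$. If $V$ is a region of a statistical system and $E$ lies beyond a wide buffer, one obtains the real-space mutual information approach \cite{kjr,gokmen} to the renormalization group (RG) \cite{wilson}. Gordon, Banerjee, Koch-Janusz and Ringel \cite{gordon} expressed this problem through the transfer matrix. They showed perturbatively that the first feature to appear is the operator of lowest scaling dimension, and gave a leading-order formula for its threshold.

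Less is known beyond that point. Schmitt \emph{et al.}~\cite{schmitt} obtained the analogous result for Markov dynamics at high compression, and examined later transitions in examples. Oppenheim \emph{et al.}~\cite{oppenheim} extracted subleading operators numerically by conditioning on features already learned, and deferred a proof. The complete sequence of transitions is known for Gaussian variables \cite{chechik,kline}, while for general data there is a local stability criterion \cite{wufischer}. Even the first transition is not settled by a local analysis. Its true position is given by a strong data processing constant, and it can precede the linear instability \cite{agkn,ns}, as happens for the Potts channel \cite{gupolyanskiy}.

Here we solve the large-buffer IB problem at the scale of every operator, without assuming Gaussian statistics or expanding around the trivial encoder. We first bound, at every value of the tradeoff, what an optimal encoder knows about each operator. We then compute the threshold at which each operator enters and the information spent on it. Finally we treat the critical Ising model, with estimates uniform in the system size.

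Below we set up the problem, state these three results and discuss their consequences. The proofs are in the appendices.

The IB seeks an encoder $P(h|v)$ minimizing
\begin{equation}\label{eq:IB}
\mathcal{L}_{IB}=I(V;H)-\beta I(H;E),
\end{equation}
with natural logarithms throughout. We put no restriction on the alphabet of $H$, and \emph{optimal} always refers to the global minimum. The first transition $\beta_{c,1}$ is the largest $\beta$ at which an encoder independent of $V$ is optimal.

As in Ref.~\cite{gordon}, $V$ and $E$ are sections of an infinite cylinder, in any dimension, whose facing slices are $L_B$ steps apart. The transfer matrix $\mathcal{T}$ is symmetric and positive semidefinite, with positive entries. Let $\lambda_0>\lambda_1>\dots$ be its distinct nonzero eigenvalues, and put
\begin{equation}
g_n=\log(\lambda_0/\lambda_n),\qquad \epsilon_n=e^{-g_nL_B}.
\end{equation}
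At a critical point described by a two-dimensional conformal field theory (CFT), $Lg_n\to2\pi\Delta_n$ as the circumference $L$ grows, where $\Delta_n$ is a scaling dimension \cite{cardy86}.

Choose real orthonormal eigenvectors $|n,a\rangle$, $a=1,\dots,d_n$, at level $n$. The operators of this level are represented by the vector $R_n$ of weak values \cite{gordon}, $R_n^a(x)=\langle n,a|x\rangle/\langle0|x\rangle$, evaluated on the slice $x$ facing the buffer. A slice has probability $\langle0|x\rangle^2$, so the $R_n^a$ are orthonormal random variables of zero mean. The spectral decomposition of $\mathcal{T}^{L_B}$ gives exactly
\begin{equation}\label{eq:K}
K(v,e)\equiv\frac{P(v,e)}{P(v)P(e)}=1+\sum_{n\ge1}\epsilon_nR_n(v)\cdot R_n(e).
\end{equation}
We collect the first $n$ levels in $S_n=(R_1,\dots,R_n)$, which has $N_n=d_1+\dots+d_n$ components ($S_0$ is constant). Errors are measured by
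\begin{equation}
\delta=\sup|K-1|,\qquad \eta_n^2=\sup_v\sum_{m>n}\epsilon_m^2|R_m(v)|^2 .
\end{equation}
One has $\delta=O(\epsilon_1)$ and $\eta_n=O(\epsilon_{n+1})$ whenever, for some $\ell$ and $M$,
\begin{equation}\label{eq:H}
\sup_x\sum_{n\ge1}e^{-g_n\ell}|R_n(x)|^2\le M .
\end{equation}
This is automatic if slices have finitely many configurations. For the critical Ising model we prove it with $\ell=L$ and $M=22$ for all $L\ge3$.

We need one more notion. The \emph{sub-Gaussian constant} $\kappa[X]$ of a bounded random vector is the smallest $\kappa$ such that
\begin{equation}
\log\Ex\,e^{\theta\cdot(X-\Ex X)}\le\kappa|\theta|^2/2\quad\text{for all }\theta .
\end{equation}
It is at least the variance of any unit component of $X$, and vanishes only if $X$ is constant.

\textbf{Theorem 1.} \emph{Let $V$ and $E$ be finite and $\delta\le1/2$. For every $\beta>0$, every optimal encoder, every level $n$ and every symbol $h$ in use,}
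\begin{align}
\kappa[R_n\,|\,H=h]&\le\frac{1+\delta}{\beta\epsilon_n^2},\label{eq:resolved}\\
I(V;H|S_n)&\le8\beta\eta_n^2\left(3N_n+4\beta\eta_n^2\right).\label{eq:ignored}
\end{align}

Thus for $\epsilon_n^{-2}\ll\beta\ll\epsilon_{n+1}^{-2}$ the compressed variable determines the first $n$ levels accurately and carries almost no other information. In CFT terms, $\beta$ is a cutoff on scaling dimensions, placed at $\Delta=L\log\beta/(4\pi L_B)$. Neither bound involves the number of configurations. For $\eta_n=0$, Eq.~\eqref{eq:ignored} is the known reduction of the IB to a sufficient statistic \cite{sufficiency}.

What happens when the cutoff crosses a level is described by compression with squared error \cite{berger}. Write $\mse(X|Y)=\Ex|X-\Ex[X|Y]|^2$. For a vector $X$ with law $\mu$ define
\begin{equation}\label{eq:f}
f(\mu,b)=\inf_{P(y|x)}\Big[I(X;Y)+\frac b2\mse(X|Y)\Big].
\end{equation}
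Let $\mu_s$ be the law of $R_n$ given $S_{n-1}=s$, and set
\begin{equation}\label{eq:Fn}
\begin{aligned}
F_n(b)&=\Ex f(\mu_{S_{n-1}},b),\\
\kappa_n&=\operatorname*{ess\,sup}_s\ \kappa[R_n\,|\,S_{n-1}=s].
\end{aligned}
\end{equation}
Neither depends on the buffer. The function $F_n$ is concave, hence differentiable outside a countable set.

\textbf{Theorem 2.} \emph{Fix $n\ge1$ and $b>0$, and let $L_B\to\infty$ with $\beta=b/\epsilon_n^2$. For any optimal encoders $I(V;H|S_n)\to0$, and wherever $F_n'(b)$ exists,}
\begin{equation}\label{eq:rate}
I(V;H|S_{n-1})\to F_n(b)-bF_n'(b).
\end{equation}
\emph{The information $I(V;H|S_{n-1})$ tends to zero if $b\kappa_n<1$, and has a positive lower limit if $b\kappa_n>1$. Level $n$ therefore enters the encoder at}
\begin{equation}\label{eq:onset}
\beta_n\simeq\frac{1}{\kappa_n}\Big(\frac{\lambda_0}{\lambda_n}\Big)^{2L_B},
\end{equation}
\emph{and is skipped if and only if $R_n$ is a function of $R_1,\dots,R_{n-1}$. The same holds on any standard probability space obeying Eqs.~\eqref{eq:K} and \eqref{eq:H} with finite $d_n$, for encoders within $o(1)$ of the infimum of $\mathcal{L}_{IB}$.}

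Equation \eqref{eq:onset} is our main result. The exponent of each threshold is the RG eigenvalue, and the prefactor measures how much the operator still fluctuates once all more relevant ones are known. The quadratic problem has its own sequence of cluster splittings \cite{rose}, so the IB can have many transitions between $\beta_n$ and $\beta_{n+1}$. These refine operators which are already present.

Symmetry gives a simple test for an operator to appear. Suppose a finite symmetry group fixes $R_1,\dots,R_{n-1}$ and acts nontrivially on $R_n$. Some unit component of $R_n$ then averages to zero over the group, and so has zero mean given $S_{n-1}$. Its conditional variance averages to one, whence $\kappa_n\ge1$.

For $n=1$ we also have a bound at finite buffer, valid for $\delta<1$:
\begin{equation}\label{eq:first}
\frac{\kappa_1\epsilon_1^2}{1+\delta}\le\frac1{\beta_{c,1}}\le\frac{\kappa_1\epsilon_1^2+\eta_1^2}{1-\delta}.
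\end{equation}
The formula $\beta_{c,1}^{-1}=\epsilon_1^2+o(\epsilon_1^2)$ of Ref.~\cite{gordon} thus describes the global optimum if and only if $\kappa_1=1$. A nonzero third moment of any component of $R_1$ forces $\kappa_1>1$. For the Ising chain in a field, $R_1$ takes two values with some probability ratio $e^y\neq1$, and $\kappa_1=\sinh(y)/y$ \cite{buldygin} can be arbitrarily large. Appendix \ref{app:potts} shows that $\kappa_1>1$ also for the critical three-state Potts model, assuming its standard CFT description.

For the critical Ising model the formula of Ref.~\cite{gordon} turns out to hold with no correction at all. Write $r=R_1$ for the spin operator, $p$ for the law of $V$, $p_m\propto p\,e^{mr}$ for its exponential tilt, and $D$ for the Kullback--Leibler divergence.

\textbf{Theorem 3.} \emph{Consider the critical square-lattice Ising model with $L\ge3$ and $L_B\ge2L$.}

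\emph{(a) With $\cosh\gamma(\omega)=2-\cos\omega$,}
\begin{equation}\label{eq:exact}
\beta_{c,1}=\epsilon_1^{-2}=\exp\Big[\frac{2L_B}{\pi}\int_0^\pi\!\log\coth\frac{L\gamma(\omega)}2\,d\omega\Big].
\end{equation}
\emph{As $L\to\infty$ at fixed $L_B/L$, this tends to $e^{\pi L_B/2L}$.}

\emph{(b) For $\beta=(1+\tau)\beta_{c,1}$ with $0\le\tau\le1/4$, every optimal encoder has $I(V;H)\le40\tau$ and, with $m_h=\Ex[r|h]$,}
\begin{equation}\label{eq:tilt}
I(V;H|r)\le\sum_hP(h)D\big(P(\cdot|h)\,\|\,p_{m_h}\big)\le8\tau^2 .
\end{equation}

\emph{(c) For $L\ge6$ the first three levels are the spin, the energy, and the two derivatives of the spin, with $\Delta=1/8$, $1$ and $9/8$. They have $\kappa_1=1$, $\kappa_3\ge1$ and, for even $L$, $\kappa_2>0$. There is an absolute constant $C$ such that optimal encoders have $I(V;H|S_2)\le C\beta\epsilon_3^2$ if $\beta\epsilon_3^2\le1$, and $I(V;H|S_2)\ge1/C$ if $\beta\epsilon_3^2\ge3$.}

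\emph{(d) Every spin-flip even operator made of four or more fermions, beginning with $T\bar T$ at $\Delta=4$, is a polynomial in more relevant operators.}

The trivial encoder is easily seen to become unstable at $\epsilon_1^{-2}$. The content of (a) is that no encoder, however far from trivial, does better earlier. The proof rests on the bound $|r|\le2^{1/4}$, valid for every $L$. This constant is the ratio of the spin and identity coefficients in Cardy's fixed boundary state \cite{cardy89}. For $L=3$ and $L_B=9$, Eq.~\eqref{eq:exact} evaluates to about $146.345$, inside the interval found numerically in Ref.~\cite{gordon}. Part (b) shows that the transition is continuous, and that the exponential encoder of that work approximates every global optimum uniformly in $L$.

Taken together, the results show that IB and RG relevance give the same ordering, but that the IB reports only functionally independent operators. This supports the conditioning strategy of Ref.~\cite{oppenheim}. It also says when a missing feature is evidence of a missing operator: the inference is valid for operators charged under a symmetry which fixes all earlier features, and can fail otherwise.

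Some questions remain open. Our proof that the energy enters second uses rare configurations, and applies when $L_B\to\infty$ is taken before $L\to\infty$. We have not shown that the information spent on it stays positive in the opposite order of limits, whereas part (c) does show this for the spin derivatives. Unbounded fields violate Eq.~\eqref{eq:H} and need separate treatment. Finally, it would be interesting to know whether Eq.~\eqref{eq:exact} persists for $L_B<2L$, and what replaces it for a block in the plane.

\onecolumngrid
\appendix

\section{From the IB to a quadratic compression problem}\label{app:tools}

This appendix collects the tools used in the proofs. They are standard, or simple variants of standard facts. Quadratic approximations for weakly dependent variables are developed in Ref.~\cite{huang}, the duality below is that of Ref.~\cite{bg}, and the use of a rare new symbol follows Refs.~\cite{agkn,ns}. For the first transition of rate-distortion problems see also Refs.~\cite{rose,bregman}.

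We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of functions of $e$ with weight $P(e)$, and $\nu(X)$ for the mean of $X$ under $\nu$. Put $K_v=K(v,\cdot)$ and $K_\nu=\int K_v\,\nu(dv)$. For a variable $Y$ generated from $V$ put $K_Y=\Ex[K_V|Y]$. This is the density of $E$ given $Y$, relative to $P(e)$.

\textbf{Tails.} For $L_B\ge\ell$, Eq.~\eqref{eq:H} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:tails}
\Big|\sum_{m>n}\epsilon_mR_m(v)\cdot R_m(e)\Big|\le Me^{g_{n+1}\ell}\epsilon_{n+1},\qquad
\eta_n^2\le Me^{g_{n+1}\ell}\epsilon_{n+1}^2,\qquad |R_n|^2\le Me^{g_n\ell}.
\end{equation}

\textbf{Quadratic bounds.} Let $k,k'$ be probability densities with values in $[1-\delta,1+\delta]$. By Taylor's formula $k\log(k/k')-k+k'=(k-k')^2/2\xi$, with $\xi$ between $k$ and $k'$. Hence
\begin{equation}\label{eq:sandwich}
\frac{\|k-k'\|^2}{2(1+\delta)}\le D(k\|k')\le\frac{\|k-k'\|^2}{2(1-\delta)} .
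\end{equation}
Orthonormality, and Pinsker's inequality $\|\nu-\mu\|_1^2\le2D(\nu\|\mu)$, give respectively
\begin{equation}\label{eq:parseval}
\|K_\nu-K_\mu\|^2=\sum_m\epsilon_m^2|\nu(R_m)-\mu(R_m)|^2,\qquad
\sum_{m>n}\epsilon_m^2|\nu(R_m)-\mu(R_m)|^2\le2\eta_n^2D(\nu\|\mu).
\end{equation}

\textbf{Duality.} Let $X$ be bounded, with underlying law $\mu$. The Gibbs variational principle reads $\log\mu(e^{\theta\cdot X})=\max_\nu[\theta\cdot\nu(X)-D(\nu\|\mu)]$. Inserting it in the definition of $\kappa$ and optimizing over $\theta$ yields
\begin{equation}\label{eq:dual}
\kappa[X]=\sup_{\nu\ne\mu}\frac{|\nu(X)-\mu(X)|^2}{2D(\nu\|\mu)} .
\end{equation}
Exponential tilts of $\mu$, which have bounded density, suffice in the supremum.

\textbf{Adding a rare symbol.} If $\nu$ has bounded density relative to $\mu$, then $\mu=t\nu+(1-t)\nu'$ for small $t>0$, where $\nu'$ has density $1+O(t)$. This defines a binary encoder with posteriors $\nu$ and $\nu'$. Up to $O(t^2)$, it carries information $tD(\nu\|\mu)$ about its input and $tD(K_\nu\|K_\mu)$ about $E$, and it lowers the squared error of $X$ by $t|\nu(X)-\mu(X)|^2$.

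In terms of the posteriors $\nu_h=P(\cdot|h)$,
\begin{equation}\label{eq:posterior}
\mathcal{L}_{IB}=\sum_hP(h)\big[D(\nu_h\|p)-\beta D(K_{\nu_h}\|1)\big].
\end{equation}
Together with the rare-symbol construction this gives $\beta_{c,1}^{-1}=\sup_\nu D(K_\nu\|1)/D(\nu\|p)$ \cite{agkn,ns}. Equations \eqref{eq:sandwich}--\eqref{eq:dual} then prove Eq.~\eqref{eq:first}.

\textbf{The quadratic problem.} Let $X\in\mathbb{R}^N$ have law $\mu$, with $|X|\le\rho$. We need three properties of $f$.

(i) \emph{One has $f(\mu,b)\le\frac b2\Ex|X-\Ex X|^2$, with equality if and only if $b\kappa[X]\le1$.} An encoder with posteriors $\nu_Y$ improves on the trivial one by $\Ex[\frac b2|\nu_Y(X)-\mu(X)|^2-D(\nu_Y\|\mu)]$. By Eq.~\eqref{eq:dual} this is never positive if $b\kappa\le1$, and a rare symbol makes it positive if $b\kappa>1$.

(ii) \emph{For laws on this ball, $|f(\mu,b)-f(\mu',b)|\le2b\rho\,W_1(\mu,\mu')$, where $W_1$ is the Wasserstein distance.} This follows from the standard formula \cite{berger}
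\[
f(\mu,b)=\inf_q\int\mu(dx)\Big[-\log\int q(dy)\,e^{-b|x-y|^2/2}\Big],
\]
where $q$ ranges over probability measures on the ball. The gradient of the bracket has norm at most $2b\rho$.

(iii) \emph{For $b'>b$,}
\begin{equation}\label{eq:loggrowth}
f(\mu,b')\le f(\mu,b)+\frac N2\log\frac{b'}b .
\end{equation}
Take any encoder $Y$, with $\mse(X|Y)=d$. If $d\le N/b'$, keep it. Its cost grows by $(b'-b)d/2\le\frac N2(1-b/b')\le\frac N2\log(b'/b)$.

Otherwise let $d'=N/b'$ and append the output $X-\Ex[X|Y]+\sqrt sZ$, where $Z$ is standard Gaussian and $1+d/(Ns)=d/d'$. By the capacity of the Gaussian channel this adds information at most $\frac N2\log(d/d')$. The best scalar multiple of the new output estimates $X-\Ex[X|Y]$ with error $d'$. With $x=bd/N$, the cost grows by at most $\frac N2[\log(b'/b)+\log x+1-x]\le\frac N2\log(b'/b)$.

\section{Resolved and ignored operators}

Here we prove Theorem 1. For finite $V$ the minimum of $\mathcal{L}_{IB}$ is attained, by Carath\'eodory's theorem applied to Eq.~\eqref{eq:posterior}.

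\textbf{Resolved operators.} Split a symbol $h$ of an optimal encoder by adding a rare symbol with posterior $\nu\ll\nu_h$. By the chain rule $\mathcal{L}_{IB}$ changes by $tP(h)[D(\nu\|\nu_h)-\beta D(K_\nu\|K_{\nu_h})]+O(t^2)$, which cannot be negative. Equations \eqref{eq:sandwich} and \eqref{eq:parseval} give
\[
D(\nu\|\nu_h)\ge\frac{\beta\epsilon_n^2}{2(1+\delta)}|\nu(R_n)-\nu_h(R_n)|^2 ,
\]
and Eq.~\eqref{eq:resolved} follows from Eq.~\eqref{eq:dual}. Since $\kappa$ bounds the variance of each component,
\begin{equation}\label{eq:dist}
\Ex\|K_V-K_H\|^2=\sum_m\epsilon_m^2\mse(R_m|H)\le\frac{(1+\delta)N_n}\beta+\eta_n^2 .
\end{equation}

\textbf{Ignored operators.} Let $S=S_n$ and $I=I(V;H|S)$. An optimal encoder obeys the IB equation \cite{tishby}, which in our notation is
\[
\log P(h|v)=\log P(h)+\beta(K_v,\log K_{\nu_h})-\log Z(v).
\]
Let $V'$ be a second sample from $P(v|S)$, independent of $(V,H)$ given $S$. Jensen's inequality gives $\Ex\log P(H|S)\ge\Ex\log P(H|V')$. As $V$ and $V'$ have the same law, the normalization $Z$ cancels in
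\begin{align*}
I&\le\Ex\big[\log P(H|V)-\log P(H|V')\big]=\beta\,\Ex(K_V-K_{V'},\log K_H)\\
&=\beta\,\Ex(K_{S,H}-K_S,\ \log K_H-\log K_S).
\end{align*}
In the last step we conditioned on $(S,H)$ and subtracted a term of zero mean.

Only levels $m>n$ contribute to $K_{S,H}-K_S$, so Eq.~\eqref{eq:parseval} gives $\Ex\|K_{S,H}-K_S\|^2\le2\eta_n^2I$. Likewise $\Ex\|K_V-K_S\|^2=\sum_{m>n}\epsilon_m^2\mse(R_m|S)\le\eta_n^2$. With Eq.~\eqref{eq:dist} this gives $\Ex\|K_H-K_S\|^2\le2(1+\delta)N_n/\beta+4\eta_n^2$. The logarithm has slope at most $1/(1-\delta)$ on the range of $K$, so by Cauchy--Schwarz
\[
I^2\le\frac{\beta^2}{(1-\delta)^2}\,2\eta_n^2I\Big[\frac{2(1+\delta)N_n}\beta+4\eta_n^2\Big].
\]
For $\delta\le1/2$ this implies Eq.~\eqref{eq:ignored}. \hfill$\square$

\section{Solving the IB at the scale of each operator}

Here we prove Theorem 2. The cost of describing the earlier levels may diverge with the buffer. We show that it cancels between a lower and an upper bound, leaving the conditional problem for $R_n$.

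Let $S=S_{n-1}$ and $N=N_{n-1}$. Let $X=(\sqrt\beta\,\epsilon_mR_m)_{m<n}$, a rescaled copy of $S$, and put $\varphi(c)=f(\text{law of }X,c)$. For $n=1$ these variables are trivial and $\varphi=0$. Minimizing $\mathcal{L}_{IB}$ is the same as minimizing
\[
G(H)=\mathcal{L}_{IB}+\beta I(V;E)=I(S;H)+I(V;H|S)+\beta\,\Ex D(K_V\|K_H).
\]
By Eq.~\eqref{eq:tails}, $\delta\to0$ and $\beta\eta_n^2\to0$, while $\mse(R_n|H)\le d_n$. Put $c_\pm=1/(1\mp\delta)$. Equation \eqref{eq:sandwich} gives, uniformly in the encoder,
\begin{equation}\label{eq:split}
\frac{c_-}2\mse(X|H)-o(1)\le\beta\,\Ex D(K_V\|K_H)-\frac b2\mse(R_n|H)\le\frac{c_+}2\mse(X|H)+o(1).
\end{equation}

\textbf{Lower bound.} For every encoder, Eq.~\eqref{eq:split} implies
\begin{equation}\label{eq:lower}
G(H)\ge\varphi(c_-)+I(V;H|S)+\frac b2\mse(R_n|H)-o(1).
\end{equation}

\textbf{Upper bound.} Let $H_1$ be an encoder of $S$ whose cost is within $o(1)$ of $\varphi(c_+)$. By quantizing its output we may take its alphabet finite. The same encoder is admissible for $\varphi(c_+/2)$, so Eq.~\eqref{eq:loggrowth} gives
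\[
\frac{c_+}4\mse(X|H_1)\le\varphi(c_+)-\varphi(c_+/2)+o(1)\le\frac N2\log2+o(1).
\]
Since $\beta\epsilon_m^2\to\infty$ for $m<n$, it follows that $\mse(S|H_1)\to0$.

Given $H_1$, the law of $R_n$ is $\bar\mu=\Ex[\mu_S|H_1]$. For each value of $H_1$, encode $R_n$ into a variable $H_2$ at a cost within $o(1)$ of $f(\bar\mu,b)$. Then $I(V;H_1,H_2)=I(S;H_1)+I(R_n;H_2|H_1)$, and Eq.~\eqref{eq:split} gives $G(H_1,H_2)\le\varphi(c_+)+\Ex f(\bar\mu,b)+o(1)$.

Let $S'$ be a conditionally independent copy of $S$ given $H_1$. Both have the same law, independent of $L_B$, and $S-S'\to0$ in probability. By Lusin's theorem $s\mapsto\mu_s$ is uniformly continuous in $W_1$ on a compact set of probability arbitrarily close to one. As $W_1$ is bounded and convex, $\Ex W_1(\mu_S,\bar\mu)\le\Ex W_1(\mu_S,\mu_{S'})\to0$. Property (ii) now gives
\begin{equation}\label{eq:upper}
\inf G\le\varphi(c_+)+F_n(b)+o(1).
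\end{equation}

\textbf{The limiting problem.} By Eq.~\eqref{eq:loggrowth}, $\varphi(c_+)-\varphi(c_-)\to0$. For encoders within $o(1)$ of the infimum, Eqs.~\eqref{eq:lower} and \eqref{eq:upper} therefore give
\begin{equation}\label{eq:limsup}
I(V;H|S)+\frac b2\mse(R_n|H)\le F_n(b)+o(1).
\end{equation}
Conversely, apply the definition of $f$ at each value of $S$, and use $\mse(R_n|H)\ge\mse(R_n|H,S)$. This gives
\begin{equation}\label{eq:liminf}
I(R_n;H|S)+\frac{b'}2\mse(R_n|H)\ge F_n(b')\qquad\text{for all }b'>0 .
\end{equation}
Because $I(V;H|S)=I(R_n;H|S)+I(V;H|S_n)$, the choice $b'=b$ shows that $I(V;H|S_n)\to0$.

Let $(I_*,d_*)$ be any limit point of the bounded pair $(I(V;H|S),\mse(R_n|H))$. The line $b'\mapsto I_*+b'd_*/2$ lies above $F_n$ and touches it at $b$. Where $F_n$ is differentiable this line is its tangent, which proves Eq.~\eqref{eq:rate}.

\textbf{The threshold.} Let $d_0=\mse(R_n|S)$. By property (i), $F_n(b)\le bd_0/2$, with equality exactly when $b\kappa_n\le1$. If $b\kappa_n<1$, the tangent passes through the origin and $I_*=0$.

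Now let $b\kappa_n>1$. Equation \eqref{eq:dual} gives $d_0-\mse(R_n|H,S)\le2\kappa_nI(V;H|S)$. If $I_*$ vanished we would have $d_*\ge d_0$, and so $F_n(b)\ge bd_0/2$, a contradiction. Finally, $\kappa_n=0$ if and only if almost every $\mu_s$ is a point mass, that is, if and only if $R_n$ is a function of $S$. \hfill$\square$

\section{Transfer matrix estimates for the critical Ising model}\label{app:ising}

In this appendix we show that for $L\ge3$ and $L_B\ge2L$ the first level is a single function $r$, odd under the spin flip, and that
\begin{equation}\label{eq:inputs}
r^2\le\sqrt2,\qquad \epsilon_1^2\le0.045,\qquad \delta\le\tfrac12,\qquad \eta_1^2\le10^{-3}\epsilon_1^2 .
\end{equation}

\textbf{Free fermions.} At the critical coupling $\sinh2J=1$ we have, up to a constant, $\mathcal{T}=A^{1/2}BA^{1/2}$ with $A=\exp(J\sum_i\sigma^z_i\sigma^z_{i+1})$ and $B=\exp(J\sum_i\sigma^x_i)$. We use its exact solution \cite{fermions} in the following form.

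In each sector of the spin flip, a Jordan--Wigner transformation turns the domain walls into fermions $c_i$, whose number is even. Their momenta are $\pm k_j$, where $k_j=\pi j/L$ and $0\le j\le L$. The index $j$ is odd in the even sector, and even in the odd sector. The Fock vacua of the two sectors are $(|+\rangle\pm|-\rangle)/\sqrt2$, where $\pm$ denote the constant slices.

The matrix $\mathcal{T}$ factorizes over pairs $\pm k$. For $0<k<\pi$ the factor equals one on singly occupied states. On the empty state ($\tau^z=1$) and the state created by $b_k^\dagger=\frac2L\sum_{i<i'}\sin[k(i'-i)]\,c_i^\dagger c_{i'}^\dagger$ it is
\[
e^{J\tau^z}e^{2J(\tau^x\sin k-\tau^z\cos k)}e^{J\tau^z}=\exp\big[\gamma(k)(\tau^z\cos2\theta_k+\tau^x\sin2\theta_k)\big],
\]
where $\tau^{x,z}$ are Pauli matrices, $0\le\theta_k\le\pi/4$, and
\begin{equation}\label{eq:disp}
\sinh\frac{\gamma(k)}2=\sin\frac k2,\qquad \cos2\theta_k=\frac{\sqrt2\sin(k/2)}{\sqrt{1+\sin^2(k/2)}} .
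\end{equation}
An unpaired mode $k=0,\pi$ contributes $e^{\pm\gamma(k)/2}$, with the upper sign when empty. Both $\gamma(k)$ and $\cos2\theta_k$ are increasing and concave on $[0,\pi]$, being increasing concave functions of $\sin(k/2)$. Also $\gamma(k)\le k$. We abbreviate $\gamma_j=\gamma(k_j)$ and $\theta_j=\theta_{k_j}$.

\textbf{Gaps.} The top eigenvalue of each sector is $\exp(\frac12\sum_k\gamma(|k|))$. The gap between the two is
\begin{equation}\label{eq:g1}
g_1=\frac12\sum_{j=1}^L(-1)^{j-1}(\gamma_j-\gamma_{j-1})=\frac1\pi\int_0^\pi\log\coth\frac{L\gamma(\omega)}2\,d\omega .
\end{equation}
The second form follows from $\gamma(k)=\frac1\pi\int_0^\pi\log(4-2\cos k-2\cos\omega)\,d\omega$ and from $\prod_k(2\cosh y-2\cos k)=2\cosh Ly\pm2$ in the two sectors.

The increments $\gamma_j-\gamma_{j-1}$ decrease, so $g_1\le\gamma_1/2\le\pi/2L$. Using $\gamma(\omega)\le\omega$ in the integral gives $Lg_1\ge\frac1\pi\int_0^{3\pi}\log\coth(x/2)\,dx>0.78$. Here we used that the integral to infinity is $\pi^2/4$ and the omitted tail is below $10^{-3}$. Dominated convergence gives $Lg_1\to\pi/4$.

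The other gaps of the even sector are sums of $\gamma$ over an even number of distinct momenta. Those of the odd sector are $g_1$ plus a sum over any set of nonzero momenta, since the zero mode adjusts the parity. Hence $g_1$ is indeed the first gap, it is simple, and $g_2=\min(2\gamma_1,g_1+\gamma_2)$. By concavity $L\gamma_j$ increases with $L$, so $L\gamma_1\ge3\gamma(\pi/3)>2.88$ and $L\gamma_2\ge3\gamma(2\pi/3)>4.6$. Altogether,
\begin{equation}\label{eq:gaps}
0.78<Lg_1\le\pi/2,\qquad L(g_2-g_1)\ge\min\big(\tfrac32L\gamma_1,\,L\gamma_2\big)>4.3 .
\end{equation}

\textbf{Monotonicity.} Let $v$ and $e$ be slices $t$ steps apart, ordered spin by spin, and let $W=\mathcal{T}^t$. Ferromagnetic weights obey the lattice condition $w(x\vee y)w(x\wedge y)\ge w(x)w(y)$, which is preserved by summing out spins \cite{fkg}. For $e\le e'$ the ratio $P(v|e')/P(v|e)\propto W(v,e')/W(v,e)$ therefore increases with $v$. Its mean under $P(\cdot|e)$ is one, so it is at least one at $v=+$ and at most one at $v=-$. Thus $P(+|e)$ increases with $e$, and $P(-|e)$ decreases. For arbitrary $v,e,e'$ we obtain
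\[
\frac{P(v|e)}{P(v|e')}=\frac{P(v|e)}{P(v|-)}\,\frac{P(v|-)}{P(v|e')}\le\frac{P(+|e)}{P(+|-)}\,\frac{P(-|-)}{P(-|e')}\le\frac{P(+|+)}{P(+|-)}\,\frac{P(-|-)}{P(-|+)}=\Big(\frac{W_{++}}{W_{+-}}\Big)^2 .
\]
Since $P(v)$ is an average of $P(v|e')$,
\begin{equation}\label{eq:Kbound}
K(v,e)\le(W_{++}/W_{+-})^2 .
\end{equation}

\textbf{The range of the spin operator.} The overlap of the top state of either sector with its Fock vacuum is a product of factors $\cos\theta_j$. Put $a_j=-\log\cos^2\theta_j$, so that $a_0=\log2$ and $a_L=0$. Then
\[
\log r(+)^2=\sum_{j=1}^{L-1}(-1)^{j-1}a_j=\frac{a_0}2-\frac12\sum_{j=1}^L(-1)^{j-1}(a_{j-1}-a_j)\le\frac{\log2}2 .
\]
The inequality holds because $a_j$ is decreasing and convex in $j$, by Eq.~\eqref{eq:disp}.

Choose the sign so that $r(+)>0$. For every $t$ the function $K(+,e)=P(+|e)/P(+)$ increases with $e$, and $e^{g_1t}[K(+,e)-1]\to r(+)r(e)$ as $t\to\infty$. So $r$ is increasing. It is also odd, and therefore $r^2\le r(+)^2\le\sqrt2$.

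\textbf{The remaining operators.} The combinations $W_{++}\pm W_{+-}$ are the vacuum matrix elements of $\mathcal{T}^t$ in the two sectors. Each pair $\pm k_j$ contributes to them a factor $e^{t\gamma_j}\cos^2\theta_j\,(1+e^{-2t\gamma_j}\tan^2\theta_j)$. Hence
\[
z\equiv\frac{W_{++}-W_{+-}}{W_{++}+W_{+-}}=e^{-g_1t}\,r(+)^2\prod_{j=1}^{L-1}\big(1+e^{-2t\gamma_j}\tan^2\theta_j\big)^{(-1)^j}\le\sqrt2\,e^{-g_1t},
\]
because the factors exceed one and decrease with $j$. At $t=L$ we get $z<0.65$, and Eq.~\eqref{eq:Kbound} gives $K(x,x)-1\le(1.65/0.35)^2-1<22$. This is Eq.~\eqref{eq:H} with $\ell=L$ and $M=22$.

For $L_B\ge2L$, Eqs.~\eqref{eq:tails} and \eqref{eq:gaps} now give
\[
\epsilon_1^2\le e^{-3.12}<0.045,\qquad
\delta\le\sqrt2\,\epsilon_1+22e^{-g_2L}\le0.3+22e^{-5.08}<\tfrac12,
\]
\[
\eta_1^2/\epsilon_1^2\le22\,e^{g_1L-(g_2-g_1)(2L_B-L)}\le22\,e^{\pi/2-12.9}<10^{-3}.
\]
This completes the proof of Eq.~\eqref{eq:inputs}.

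\section{The exact Ising threshold}

Here we prove parts (a) and (b) of Theorem 3. The argument uses only Eq.~\eqref{eq:inputs} and the symmetry of the law of $r$, so it applies to any model with these properties. Write $\epsilon=\epsilon_1$ and $\eta=\eta_1$. For an arbitrary distribution $\nu$ of $V$ let $m=\nu(r)$ and $D'=D(\nu\|p_m)$. We bound both terms of Eq.~\eqref{eq:posterior} through $m$ and $D'$.

\textbf{The cost of compression.} Put $x=m^2\le\sqrt2$. The odd moments of $r$ vanish and $\Ex r^{2k}\le2^{(k-1)/2}$, so
\[
\Ex e^{mr}\le1+\frac x2+x^2\sum_{k\ge2}\frac{2^{(k-1)/2}x^{k-2}}{(2k)!}\le1+\frac x2+\frac{\cosh\sqrt2-2}{2\sqrt2}\,x^2\le1+\frac x2+0.064\,x^2 .
\]
For $y=x/2-x^2/30\ge0$ we have $e^y\ge1+y+y^2/2\ge1+x/2+0.069\,x^2$. Thus $\log\Ex e^{mr}\le m^2/2-m^4/30$, and
\begin{equation}\label{eq:cost}
D(\nu\|p)=D'+m^2-\log\Ex e^{mr}\ge\frac{m^2}2+\frac{m^4}{30}+D' .
\end{equation}

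\textbf{The subleading operators.} Let $U_v=K_v-1-\epsilon r(v)r$, so that $\|U_v\|\le\eta$. Then $K_\nu=1+w+u$, where $w=\epsilon mr$ and $u=\sum_v\nu(v)U_v$. As a function of $v$, $U_v$ is orthogonal to $1$ and $r$. Therefore
\[
u=\sum_v[\nu(v)-p_m(v)]U_v+\sum_vp(v)\frac{e^{mr(v)}-1-mr(v)}{\Ex e^{mr}}\,U_v .
\]
The first sum has norm at most $\eta\sqrt{2D'}$, by Pinsker's inequality. The weights in the second are nonnegative and add up to $1-1/\Ex e^{mr}\le\log\Ex e^{mr}\le m^2/2$. Hence
\begin{equation}\label{eq:u}
2\|u\|^2\le\eta^2(m^4+8D').
\end{equation}
No term of order $m^2$ appears here, which is why subleading operators do not shift the threshold.

\textbf{The relevant information.} Since $(u,w)=0$, we have the identity
\[
D(K_\nu\|1)=D(K_\nu\|1+w)+\big(1+w,\log(1+w)\big)+\big(u,\log(1+w)-w\big).
\]
We have $|w|\le\sqrt2\,\epsilon\le0.3$ and $\delta\le1/2$, so the first term is at most $\|u\|^2$ by Eq.~\eqref{eq:sandwich}. By symmetry the second equals $\sum_{k\ge1}\Ex w^{2k}/[2k(2k-1)]\le\frac12\Ex w^2+\frac1{10}\Ex w^4$. In the third, $|\log(1+w)-w|\le\frac34w^2$, so this term is at most $\|u\|^2+\frac9{64}\Ex w^4$.

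Now use $\Ex w^2=\epsilon^2m^2$ and $\Ex w^4\le\sqrt2\,\epsilon^4m^4$, together with Eqs.~\eqref{eq:u} and \eqref{eq:inputs}:
\begin{equation}\label{eq:gain}
\frac{D(K_\nu\|1)}{\epsilon^2}\le\frac{m^2}2+\frac{\sqrt2}4\epsilon^2m^4+\frac{\eta^2}{\epsilon^2}(m^4+8D')\le\frac{m^2}2+\frac{m^4+D'}{50}.
\end{equation}

\textbf{The threshold.} Equations \eqref{eq:cost} and \eqref{eq:gain} give $D(K_\nu\|1)\le\epsilon^2D(\nu\|p)$ for every $\nu$. For $\nu=(1+tr)p$ we have $K_\nu=1+\epsilon tr$, and the ratio of the two divergences tends to $\epsilon^2$ as $t\to0$. So $\beta_{c,1}=\epsilon^{-2}$. With Eq.~\eqref{eq:g1} and $Lg_1\to\pi/4$, this proves (a).

\textbf{Above the threshold.} Apply both bounds to the posteriors of an optimal encoder at $\beta=(1+\tau)\epsilon^{-2}$ with $\tau\le1/4$, and denote averages over $h$ by a bar. The trivial encoder has $\mathcal{L}_{IB}=0$, so Eq.~\eqref{eq:posterior} gives
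\[
0\ge\mathcal{L}_{IB}\ge-\frac\tau2\,\overline{m^2}+\frac1{120}\,\overline{m^4}+\frac{39}{40}\,\overline{D'} .
\]
Since $\overline{m^4}\ge(\overline{m^2})^2$, we obtain $\overline{m^2}\le60\tau$ and $\frac{39}{40}\overline{D'}\le\max_x(\tau x/2-x^2/120)=7.5\,\tau^2$. Thus $\overline{D'}\le8\tau^2$.

The laws $p$ and $p_m$ coincide once $r$ is given, so the chain rule gives $I(V;H|r)\le\overline{D'}$. Finally $I(V;H)\le\beta I(H;E)$. By Eq.~\eqref{eq:gain} and $m^4\le\sqrt2\,m^2$, this is at most $\frac54(30+1.7+0.04)\tau\le40\tau$. This proves (b). \hfill$\square$

\section{Subleading operators of the Ising model}

Here we prove parts (c) and (d) of Theorem 3.

\textbf{Order of the levels.} For $k\le\pi/3$ we have $\gamma'(k)=\cos(k/2)/\sqrt{1+\sin^2(k/2)}\ge1-k^2/4$, so $\gamma(k)\ge k-k^3/12$. For $L\ge6$ it follows that $L(2\gamma_1-\gamma_2)\le2\pi^3/(3L^2)<0.78<Lg_1$. Also $g_1+\gamma_2<\gamma_1+\gamma_3$. Thus level 2 is the single state with $g_2=2\gamma_1$, and level 3 is the doublet with $g_3=g_1+\gamma_2$. The ratios $Lg_n/2\pi$ tend to $1/8$, $1$ and $9/8$.

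\textbf{The spin.} The moments $\Ex r^{2k}\le2^{(k-1)/2}\le(2k-1)!!$ are dominated by those of a standard Gaussian, and $\Ex r^2=1$. Hence $\kappa_1=1$.

\textbf{The energy.} Let $t_j=\tan\theta_j$, which is positive and strictly decreasing for $j<L$. Up to a common factor, the ground state is $\prod_j(1+t_jb_{k_j}^\dagger)$ acting on the even Fock vacuum, with $j<L$ odd. The energy state is obtained by replacing the first factor with $t_1-b_{k_1}^\dagger$. Both $r$ and $R_2$ belong to simple eigenvalues and are nonzero on $+$, so both are invariant under translations around the cylinder.

For even $L$ consider the alternating slice $x_1$, and the slice $x_2$ made of two domains of length $L/2$. Each is mapped to its negative by a translation, so $r(x_1)=r(x_2)=0$. In $x_1$ every mode is filled, while $x_2$ has two walls at distance $L/2$. Reading off the amplitudes gives
\[
R_2(x_1)=-\frac1{t_1},\qquad R_2(x_2)=t_1-\frac{1+t_1^2}{t_1-t_3+t_5-\cdots}.
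\]
The alternating sum lies strictly between $0$ and $t_1$, so $R_2(x_2)<R_2(x_1)$. Both slices have positive probability. Thus $R_2$ is not a function of $r$, and $\kappa_2>0$.

\textbf{The spin derivatives.} Level 3 carries momentum $\pm2\pi/L$, whereas $S_2$ is translation invariant. Hence $\Ex[R_3|S_2]=0$ and $\kappa_3\ge1$. Put $C_0=22e^{5\pi/2}$. Since $Lg_3\le5\pi/2$, Eq.~\eqref{eq:tails} gives $|R_3|^2\le C_0$ and $\eta_2^2\le C_0\epsilon_3^2$. The upper bound in (c) then follows from Eq.~\eqref{eq:ignored}.

If $\beta\epsilon_3^2\ge3$, Eq.~\eqref{eq:resolved} gives $\mse(R_3|H)\le1$, while $\Ex|R_3|^2=2$. By Pinsker's inequality,
\[
1\le\Ex\big|\Ex[R_3|H,S_2]-\Ex[R_3|S_2]\big|^2\le2C_0\,I(V;H|S_2).
\]
This completes the proof of (c).

\textbf{Skipped operators.} Let $\xi_k^\dagger$ create the eigenmodes of $\mathcal{T}$ in the even sector. The even part of any slice state $|x\rangle$ is a Fock state of domain walls, with nonzero overlap with $|0\rangle$. Thouless' theorem \cite{thouless} states that such a state equals
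\[
\langle0|x\rangle\,\exp\Big(\sum_{k<k'}A_{kk'}(x)\,\xi_k^\dagger\xi_{k'}^\dagger\Big)|0\rangle
\]
for some antisymmetric matrix $A(x)$. Its entries are the weak values of the two-fermion states, taken in the complex momentum basis.

Expanding the exponential shows that the weak value of a state with occupied momenta $Q$ is the Pfaffian of $A(x)$ restricted to $Q$. Every mode of this sector has $\gamma>0$, so for $|Q|\ge4$ each entry belongs to a strictly lower level. The first such state has $Q=\{\pm\pi/L,\pm3\pi/L\}$ and gap $2\gamma_1+2\gamma_3\simeq8\pi/L$. It is the state $T\bar T$, and (d) follows. \hfill$\square$

\section{The first transition of the three-state Potts model}\label{app:potts}

Unlike the preceding appendices, this one takes an input from CFT which we do not prove on the lattice. We assume that at criticality the first level is the spin doublet, and that its weak values on a constant slice converge to the coefficients of Cardy's fixed boundary state \cite{cardy89}. Relative to the identity, these are $\sqrt{(1+\sqrt5)/2}$ for each of $\sigma$ and $\sigma^\dagger$. The unit component $X$ of $R_1$ along $(\sigma+\sigma^\dagger)/\sqrt2$ then has $X(\mathbf 1)\to(1+\sqrt5)^{1/2}$, where $\mathbf 1$ is the slice of colour 1.

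Freeze a slice in the configuration $x$, and let $s_y$ be a distant spin. In the random-cluster representation \cite{es} this spin is uniform unless $y$ is connected to the slice, which happens with some probability $\phi_x$. Hence
\[
P(s_y=1|x)-\tfrac13\ge-\tfrac13\phi_x,\qquad P(s_y=1|\mathbf 1)-\tfrac13=\tfrac23\phi_{\mathbf 1}.
\]
The bond measure for $x$ is that for $\mathbf 1$, conditioned on the decreasing event that no open path joins differently coloured sites of the slice. The FKG inequality \cite{fkg} therefore gives $\phi_x\le\phi_{\mathbf 1}$.

As $y$ recedes, the left-hand sides become the same positive multiple of $X(x)$ and $X(\mathbf 1)$. So $X\ge-a$, with $a=X(\mathbf 1)/2$. Expanding $\Ex[(X+a)(X-1/a)^2]\ge0$ yields $\Ex X^3\ge1/a-a$. Since $a\to0.899\ldots<1$, the third moment is positive for all large $L$, and $\kappa_1>1$. By Eq.~\eqref{eq:first}, for long buffers the first transition then occurs strictly before $\beta=\epsilon_1^{-2}$.

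\end{document}
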